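\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newenvironment{proof}{{\bf Proof:  }}{\hfill\rule{2mm}{2mm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\detp}{\det\nolimits_+}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\title{A Local Limit Theorem for the Spectra\\ of Sparse Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the eigenvalue distribution of the adjacency hypermatrix converges along every locally convergent sequence of sparse $k$-uniform hypergraphs, provided the edges carry independent weights from a H\"older continuous law of finite variance. The weights may be arbitrarily close to $1$. This gives limiting spectral laws for weighted regular hypergraphs of large girth and weighted random hypergraphs of constant average degree. The proof rests on a regularization of the resultant and a dimension-free logarithmic Sobolev inequality for Monge--Amp\`ere measures.
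\end{abstract}

\section{Introduction}

A basic principle of spectral graph theory, which goes back to McKay's work on regular graphs \cite{McK}, is that the eigenvalue distribution of a large sparse graph can be read from its small neighborhoods. It is now usually stated in terms of the local convergence of Benjamini and Schramm \cite{BS}.

\begin{theorem}\label{T:graphs}
(see \cite{McK}, \cite{BL}) If a sequence of graphs of bounded degree converges locally, then the distribution of their adjacency eigenvalues converges weakly to a measure which depends only on the local limit.
\end{theorem}

We prove a theorem of this kind for the characteristic polynomial of a $k$-uniform hypergraph, or \emph{$k$-graph}, in the sense of Qi \cite{Qi} and Cooper and Dutle \cite{CD}. The precise statement is Theorem \ref{T:main}. In brief, let $\HH_1,\HH_2,\dots$ be sparse $k$-graphs which converge locally. Give the edges independent weights $w_e$ which are, for instance, Gaussian, or uniform on $[1-\varepsilon,1+\varepsilon]$. Let $\mu_{\HH,w}$ be the uniform measure on the $n(k-1)^{n-1}$ eigenvalues of an $n$-vertex weighted $k$-graph. Then
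\[
\mu_{\HH_j,w}\longrightarrow\mu
\]
weakly in probability, where $\mu$ depends only on the local limit and the law of the weights. The proportion of zero eigenvalues converges as well. Nothing is assumed about girth, expansion or amenability.

When all weights equal $1$ we prove less. Theorem \ref{T:unweighted} attaches a canonical measure to each local limit of bounded degree and gives convergence to it after a vanishing perturbation of the weights. We do not know whether this perturbation can always be omitted.

Theorem \ref{T:graphs} holds because spectral moments count subgraphs and the eigenvalues are real. Clark and Cooper extended the first of these facts to hypergraphs in proving their Harary--Sachs theorem.

\begin{theorem}\label{T:CC}
\cite{CC} For an unweighted $k$-graph $\HH$ on $n$ vertices and $d\ge1$,
\[
\int z^d\,d\mu_{\HH}(z)=\frac{d(k-1)}{n}\sum_{H}C_H\,(\#H\subseteq\HH).
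\]
The sum is over connected multi-hypergraphs $H$ with $d$ edges and all degrees divisible by $k$. The constant $C_H$ depends only on $H$, and $(\#H\subseteq\HH)$ counts the ways to obtain $H$ by giving multiplicities to edges of $\HH$.
\end{theorem}

These moments therefore converge along locally convergent sequences of bounded degree. However, the eigenvalues are complex, and even for hypertrees their $k$-th powers need not be real \cite{CC2}. The numbers $\int z^d\,d\mu$ do not determine a measure in the plane: they all vanish for the uniform measure on any disc centered at $0$.

Cooper \cite{Coo} raised the problem of describing the spectra of random hypergraphs and bounded the spectral radius of the centered hypermatrix in the dense case. Liu and Bu \cite{LB} found its order of magnitude for even $k$. For hypertrees, the characteristic polynomial factors into matching polynomials \cite{LSF}. The limit theorems known for sparse hypergraphs concern matrices built from the hypergraph, or polynomial invariants of the hypermatrix \cite{DZ}, \cite{AP}, \cite{BI}. We know of no earlier limit theorem for the roots of the characteristic polynomial of random regular hypergraphs, or of sparse random hypergraphs with a giant component, with or without weights.

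We now fix terminology. Throughout, $k\ge3$ and $D=k-1$. We need the following properties of the resultant.

\begin{theorem}\label{T:res}
(The Resultant, \cite{GKZ}, Chapter 13) Let $G=(G_1,\dots,G_n)$ be forms of degree $D$ in $n$ variables. The resultant $\Res(G)$ is an integer polynomial in their coefficients, homogeneous of degree $D^{n-1}$ in those of each $G_v$.
\begin{enumerate}
\item $\Res(G)=0$ if and only if $G$ has a nontrivial zero, and $\Res(x_1^D,\dots,x_n^D)=1$.
\item (Poisson's formula) Suppose $\Res(G)\ne0$ and the forms $G_u$, $u\ne v$, have $D^{n-1}$ distinct common zeros $p$ in projective space. Replacing $G_v$ by $G_v+tf$, where $f$ is a form of degree $D$, multiplies $\Res(G)$ by $\prod_p(1+tf(p)/G_v(p))$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\HH=([n],E)$ be a $k$-graph with weights $w\in\C^E$. Write $x^S=\prod_{v\in S}x_v$ and
\begin{equation}\label{E:G}
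G_v(x)=\lambda x_v^{D}-\sum_{e\ni v}w_e\,x^{e\setminus v}.
\end{equation}
The \emph{characteristic polynomial} is $\phi(\lambda)=\Res(G)$. It is monic of degree $N=nD^{n-1}$. The \emph{spectral measure} $\mu_{\HH,w}$ gives mass $1/N$ to each root, counted with multiplicity. Its \emph{logarithmic potential} is
\[
U(\lambda)=\int\log|\lambda-z|\,d\mu_{\HH,w}(z)=\frac1N\log|\phi(\lambda)|.
\]
We write $\mu_\HH$ when all weights equal $1$.
\end{definition}

\begin{definition}
The \emph{$r$-ball} $B_r(v)$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$. Let $\HH_j$ be $k$-graphs whose orders tend to infinity, and let $v_j$ be a uniformly random vertex of $\HH_j$. The sequence \emph{converges locally} if the isomorphism type of $B_r(v_j)$ converges in distribution for every $r$. It is \emph{sparse} if the random variables $\deg(v_j)$ are uniformly integrable.
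\end{definition}

\begin{definition}
A probability measure $\nu$ on $\C$ is \emph{diffuse} if it has a finite second moment and, for some $\alpha,\beta>0$, every disc of radius $r$ has measure at most $\beta r^\alpha$.
\end{definition}

Our plan is modeled on Girko's method for non-Hermitian matrices (see \cite{BC}), in which $\log|\det A|^2$ is replaced by $\log\det(A^*A+\tau I)$. For a sparse matrix the latter is easily seen to be local, by polynomial approximation of the logarithm. The corresponding quantity for a resultant is an average over a nonlinear interacting system, and the main work is to show that this system has no phase transition.

In Section 2 we associate a probability measure to a system of forms and use it to define a regularization $U^\tau$ of $U$. In Section 3 we prove a logarithmic Sobolev inequality for such measures. Section 4 deduces that $U^\tau$ is determined by local statistics. In Section 5 we remove the regularization and prove the limit theorems. Random weights are used only in that last section.

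\section{The associated measure of a potential}

Identify $\C^n$ with $\R^{2n}$. The symbols $\nabla$, $\nabla^2$, $\Delta$ and $x\cdot y$ refer to the real structure. Let $\partial_v=\partial/\partial x_v$ and $\dbar_v=\partial/\partial\bar x_v$, and put
\[
f''=(\dbar_u\partial_vf)_{u,v},\qquad\Theta f=\sum_vx_v\partial_vf.
\]
A function is \emph{invariant} if $f(e^{i\theta}x)=f(x)$ for all real $\theta$. For real invariant $f$ we have $\Theta f=\frac12x\cdot\nabla f$. A smooth function is \emph{tame} if it and each of its derivatives grow at most polynomially.

\begin{definition}
A \emph{potential} is a real, tame, invariant function $K$ with $K''\ge aI$ for some constant $a>0$. Put $M=K''$, $R=M^{-1}$ and $h=\Theta K$. The \emph{associated measure} of $K$ is
\[
dP_K=\pi^{-n}e^{-h}\det M\,dx=\pi^{-n}e^{-V}dx,\qquad V=h-\log\det M.
\]
We write $\av f=\av f_K=\int f\,dP_K$ and $\Gamma(f,g)=\sum_{u,v}\partial_vf\,R_{vu}\,\dbar_ug$.
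\end{definition}

This is a weighted Monge--Amp\`ere measure. Such measures and their energies are studied on compact manifolds in \cite{BWN}, and the next two lemmas are the standard formalism in our setting.

Note that $h(x)\ge a|x|^2$. Indeed, if $K(\zeta x)=F(|\zeta|^2)$ for $\zeta\in\C$, then $(sF'(s))'\ge a|x|^2$ and $h(x)=F'(1)$. This justifies the integrations by parts and differentiations under the integral sign below. In a smooth family of potentials or tame functions, all bounds are understood to be locally uniform in the parameters. A dot denotes a derivative in a parameter.

\begin{lemma}\label{L:parts}
$P_K$ is a probability measure. For tame $f$ and $g$,
\begin{equation}\label{E:parts}
\av{\Gamma(f,g)}=\av{g\,(\Theta f-\tr(Rf''))}.
\end{equation}
For smooth families $K_t$ and $g_t$,
\begin{equation}\label{E:vary}
\frac d{dt}\av{g}=\av{\dot g}-\av{\Gamma(\dot K,g)}.
\end{equation}
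\end{lemma}
\begin{proof}
The matrix $M$ is the Jacobian of the functions $\partial_vK$ with respect to the derivations $\dbar_u$. Its cofactors are therefore divergence free: $\sum_u\dbar_u(R_{vu}\det M)=0$. Also $\dbar_uh=(Mx)_u$. Expanding
\[
0=\int\sum_{u,v}\dbar_u\big(g\,\partial_vf\,R_{vu}\,e^{-h}\det M\big)\,dx
\]
gives (\ref{E:parts}). The logarithmic derivative in $t$ of the density is $\tr(R\dot K'')-\Theta\dot K$, so (\ref{E:vary}) follows. Taking $g=1$ shows that the total mass is constant on the segment from $K$ to $|x|^2$, and at $|x|^2$ it equals $1$.
\end{proof}

\begin{lemma}\label{L:energy}
There is a function $\Psi$ on potentials, the \emph{energy}, such that $\Psi(|x|^2)=0$ and $\frac d{dt}\Psi(K_t)=\av{\dot K}$ for every smooth family. It satisfies
\begin{equation}\label{E:concave}
\av{K_1-K_0}_{K_1}\le\Psi(K_1)-\Psi(K_0)\le\av{K_1-K_0}_{K_0}.
\end{equation}
\end{lemma}
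\begin{proof}
For real invariant $f$ and $g$, the number $\av{\Gamma(f,g)}$ is real by (\ref{E:parts}). Hence it equals its conjugate $\av{\Gamma(g,f)}$. By (\ref{E:vary}), the one-form $\dot K\mapsto\av{\dot K}$ is closed on every two-parameter family. The potentials form a convex set, so integration along segments from $|x|^2$ gives a primitive $\Psi$. Along a segment with direction $f$ its second derivative is $-\av{\Gamma(f,f)}\le0$, which proves (\ref{E:concave}).
\end{proof}

\begin{lemma}\label{L:moments}
If $K''\ge aI$, then $\av{|x_v|^{2j}}\le j!\,a^{-j}$ for all $v$ and $j$. If $f$ is a form of degree $D$ and $K''\ge(|f|^2)''$, then $\av{|f|^2}\le1/D$.
\end{lemma}
\begin{proof}
Apply (\ref{E:parts}) with $g=1$. For $|x_v|^{2j}$ it gives $\av{|x_v|^{2j}}=j\av{R_{vv}|x_v|^{2j-2}}$, and $R_{vv}\le1/a$. For $|f|^2$ it gives $D\av{|f|^2}=\av{\zeta^*R\zeta}$, where $\zeta=\overline{\partial f}$. Since $M\ge\zeta\zeta^*$, we have $\zeta^*R\zeta\le1$.
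\end{proof}

\medskip
For a system $G$ of $n$ forms of degree $D$, with Jacobian $J$, and for $\tau>0$, define
\[
K_{G,\tau}=|G|^2+\tau|x|^2,\quad\text{so that}\quad M=J^*J+\tau I,\quad h=D|G|^2+\tau|x|^2.
\]
The next lemma is a variant of the formulas of DeMarco and Rumely \cite{DR} and Berman and Boucksom \cite{BB}, which relate the resultant to capacity and energy.

\begin{lemma}\label{L:res}
There is a constant $c_k$, depending only on $k$, such that whenever $\Res(G)\ne0$,
\[
\lim_{\tau\to0}\Psi(K_{G,\tau})=D^{-n}\log|\Res(G)|^2+nc_k.
\]
\end{lemma}
\begin{proof}
On the connected set where $\Res(G)\ne0$ we have $|G(x)|\ge c|x|^D$, locally uniformly in $G$. Hence the integrals giving the first derivatives of $\Psi(K_{G,\tau})$ in $\tau$ and $G$ extend continuously to $\tau=0$. The limit $\Psi_0(G)$ thus exists and is continuously differentiable.

Replace $G_v$ by $G_v+tf$, with $t\in\C$. At $t=0$, the change of variables $y=G(x)$ gives
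\[
\partial_t\Psi_0=\pi^{-n}\int f\,\overline{G_v}\,e^{-D|G|^2}|\det J|^2\,dx=\pi^{-n}\int\ell(y)\,\bar y_v\,e^{-D|y|^2}\,dy,
\]
where $\ell(y)=\sum_{G(x)=y}f(x)$, counted with multiplicity. Since $G$ is a finite map, $\ell$ is entire. It is homogeneous of degree one, hence linear. Thus $\partial_t\Psi_0=D^{-n-1}\ell({\bf e}_v)$, where ${\bf e}_v$ is the $v$-th basis vector.

For generic $G$, the fiber over ${\bf e}_v$ has $D$ points above each point $p$ in Poisson's formula. Therefore
\[
\ell({\bf e}_v)=D\sum_p\frac{f(p)}{G_v(p)}=D\,\partial_t\log|\Res|^2.
\]
By continuity $\Psi_0-D^{-n}\log|\Res|^2$ is constant. For $G=(x_1^D,\dots,x_n^D)$ the measures defining the energy are products of $n$ equal factors, so the constant is $n$ times its value for $n=1$.
\end{proof}

\begin{definition}
For a weighted $k$-graph, with $G$ as in (\ref{E:G}), the \emph{regularized logarithmic potential} is
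\[
U^\tau(\lambda)=\frac D2\left(\frac{\Psi(K_{G,\tau})}n-c_k\right).
\]
\end{definition}

By Lemmas \ref{L:energy} and \ref{L:res} we always have $U\le U^\tau$, and when $\phi(\lambda)\ne0$,
\begin{equation}\label{E:gap}
U^\tau(\lambda)-U(\lambda)=\frac D{2n}\int_0^\tau\av{|x|^2}_{K_{G,s}}\,ds.
\end{equation}

\begin{lemma}\label{L:weights}
Changing $(\lambda,w)$ to $(\lambda',w')$ changes $U^\tau$ by at most
\begin{equation}\label{E:lip}
C(k,\tau)\Big(|\lambda-\lambda'|+\frac1n\sum_e|w_e-w'_e|\Big).
\end{equation}
Moreover $U^\tau$ is subharmonic in each $w_e$. With the other weights fixed,
\begin{equation}\label{E:mass}
\int_\C\tau\,\av{|x^e|^2}_{K_{G,\tau}}\,dw_e\le\pi,
\end{equation}
where the integral is with respect to area.
\end{lemma}
\begin{proof}
Write $t=w_e$, $p=-x^e$ and $B=\partial p=\partial_tG$. Then $\partial_t\Psi=\av{\sum_{v\in e}B_v\overline{G_v}}$. By H\"older's inequality and Lemma \ref{L:moments}, each term has modulus at most $(D!\,\tau^{-D})^{1/2}$. The same is true of each of the $n$ terms of $\partial_\lambda\Psi$. This proves (\ref{E:lip}).

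Differentiating again by (\ref{E:vary}),
\[
\partial_{\bar t}\partial_t\Psi=\av{|B|^2-B^*JRJ^*B}=\tau\av{B^*(JJ^*+\tau I)^{-1}B}.
\]
The system (\ref{E:G}) is a gradient, so $J$ is symmetric and $(JJ^*+\tau I)^{-1}=R^T$. Since $B^*R^TB=\Gamma(p,\bar p)$, equation (\ref{E:parts}) yields
\begin{equation}\label{E:hess}
\partial_{\bar t}\partial_t\Psi=k\tau\av{|x^e|^2}\ge0.
\end{equation}

It remains to bound the growth of $\Psi$ in $t$. Let $G^0$ be the system with $t=0$. For $|t|\ge1$ and $s=2|t|^2$,
\[
K_{G,\tau}\le K_s:=\tau|x|^2+\sum_{v\notin e}|G^0_v|^2+s\sum_{v\in e}\big(|G^0_v|^2+|B_v|^2\big).
\]
Lemma \ref{L:moments} gives $s\frac d{ds}\Psi(K_s)\le2k/D\le k$. The energy is monotone by (\ref{E:concave}), so $\Psi(K_{G,\tau})\le k\log|t|^2+O(1)$ as $t\to\infty$. By Jensen's formula, a subharmonic function with this growth has $\int\partial_{\bar t}\partial_t\Psi\le k\pi$. With (\ref{E:hess}) this is (\ref{E:mass}).
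\end{proof}

\section{A logarithmic Sobolev inequality}

The function $V$ need not be convex. We show that $P_K$ nevertheless satisfies a logarithmic Sobolev inequality whose constant does not depend on $n$. Sobolev inequalities for K\"ahler metrics without a lower bound on Ricci curvature appear in \cite{GPSS}, with constants which depend on the dimension.

The first step extends the identity $P_K(\C^n)=1$, as an inequality, to functions which are not plurisubharmonic. It is a weighted form of Demailly's holomorphic Morse inequality, and we prove it by Berman's local method \cite{Ber}; see also \cite{BWN}. For a Hermitian matrix $Q$, let $\detp Q=\det Q$ if $Q\ge0$, and $\detp Q=0$ otherwise.

\begin{lemma}\label{L:morse}
Let $\Phi:\C^n\to\R$ be invariant. Suppose that, for some $c,C>0$, the function $\Phi-C|x|^2$ is concave and
\begin{equation}\label{E:radial}
\Phi(sx)-\Phi(x)\ge(s-1)(c|x|^2-C)\qquad(s\ge1,\ x\in\C^n).
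\end{equation}
Then there is a Borel function $\rho\ge0$ with $\int\rho\,dx\ge1$ which has the following property. If $\Phi$ is differentiable at $x$, and $q$ is a $C^2$ function near $x$ with $q\ge\Phi$ and $q(x)=\Phi(x)$, then
\[
\rho(x)\le\pi^{-n}\detp q''(x)\,\exp\big(-\tfrac12x\cdot\nabla q(x)\big).
\]
\end{lemma}
\begin{proof}
By (\ref{E:radial}), $\Phi$ grows at least quadratically. For an integer $m\ge1$, give the holomorphic polynomials the norm $\|p\|^2=\int|p|^2e^{-m\Phi}dx$. Forms of different degrees are orthogonal by invariance, so there is an orthonormal basis $(p_i)$ consisting of forms. Put
\[
S_m(x)=\sum_i|p_i(x)|^2=\sup_{\|p\|=1}|p(x)|^2,\qquad\rho_m(x)=m^{-n}S_m(x)e^{-m\Phi(s_mx)},
\]
where $s_m=(1+1/m)^{1/2}$. Rescaling each term,
\[
\int\rho_m\,dx=m^{-n}\sum_{j\ge0}\binom{j+n-1}{j}s_m^{-2j-2n}=m^{-n}(s_m^2-1)^{-n}=1.
\]

Let $q$ touch $\Phi$ from above at $x$, and let $Q=q''(x)$. Then
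\[
\Phi(x+\xi)\le\Phi(x)+2\re\sigma(\xi)+\xi^*Q\xi+o(|\xi|^2)
\]
for a holomorphic polynomial $\sigma$ with $\sigma(0)=0$. Restrict the integral defining $\|p\|^2$ to the ball of radius $L/\sqrt m$ about $x$. Apply the submean inequality to $|p(x+\xi)e^{-m\sigma(\xi)}|^2$ on each circle $\{e^{i\theta}\xi\}$. For fixed $L$ this gives
\begin{equation}\label{E:bergman}
m^{-n}S_m(x)e^{-m\Phi(x)}\int_{|\xi|\le L}e^{-\xi^*Q\xi}\,d\xi\le1+o(1)\qquad(m\to\infty).
\end{equation}
As $L\to\infty$, the integral tends to $\pi^n/\det Q$ if $Q>0$, and to infinity otherwise. If $\Phi$ is differentiable at $x$, then $m(\Phi(s_mx)-\Phi(x))\to\frac12x\cdot\nabla q(x)$. So $\rho=\limsup_m\rho_m$ satisfies the stated pointwise bound.

By the concavity hypothesis, (\ref{E:bergman}) also holds at every $x$ and for every $m$ with $Q=CI$, $L=\infty$ and no error term. Together with (\ref{E:radial}), this bounds all the $\rho_m$ by one Gaussian function. The reverse Fatou lemma gives $\int\rho\,dx\ge1$.
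\end{proof}

\begin{definition}
A potential is \emph{$b$-regular} if, for all $x$ and $y$,
\[
b^{-1}I\le M(x)\le bI,\qquad\|M(x)-M(y)\|_{\rm HS}\le b|x-y|,\qquad\|\nabla^2V(x)\|_{\rm op}\le b.
\]
The norms are the Hilbert--Schmidt norm and the operator norm.
\end{definition}

The use of a contact set in the next proof follows the Alexandrov--Bakelman--Pucci method, as applied to geometric inequalities by Cabr\'e \cite{Cab} and Brendle \cite{Bre}.

\begin{theorem}\label{T:LSI}
There is a constant $C(b)$, independent of $n$, with the following property. If $K$ is $b$-regular and $f$ is real, smooth, invariant and compactly supported with $\av{f^2}=1$, then
\[
\av{f^2\log f^2}\le C(b)\,\av{|\nabla f|^2}.
\]
\end{theorem}
\begin{proof}
The eigenvalues $t_i$ of $R(y)^{1/2}M(x)R(y)^{1/2}$ lie in $[b^{-2},b^2]$, and $\sum(t_i-1)^2\le b^4|x-y|^2$. Hence $\sum(t_i-1-\log t_i)\le C_1|x-y|^2$ for some $C_1=C_1(b)$. That is,
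\begin{equation}\label{E:second}
\log\det M(y)+\tr(R(y)M(x))-n\le\log\det M(x)+C_1|x-y|^2.
\end{equation}
Put $A=2C_1+b$, $\kappa=b/4+1/(2A)$ and $c=1/(8A\kappa)$. For real $u$ define
\begin{align*}
\LL u&=\tr(Ru'')-\tfrac12x\cdot\nabla u+\frac{\Delta u-\nabla V\cdot\nabla u}{2A},\\
\mathcal Q(u)&=\Gamma(u,u)+\frac{|\nabla u|^2}{2A}\le\kappa|\nabla u|^2.
\end{align*}
By the real part of (\ref{E:parts}) and ordinary integration by parts, $\LL$ is a symmetric elliptic operator on $L^2(P_K)$ with Dirichlet form $\av{\mathcal Q(u)}$.

Let $g=\log(f^2+\delta)$, where $\delta>0$. Let $\Omega$ be an open ball about $0$, of radius $r$, which contains the support of $f$. Let $\theta$ be the largest Dirichlet eigenvalue of $c^{-1}\LL+g$ on $\Omega$. The Rayleigh principle gives
\begin{equation}\label{E:rayleigh}
\av{gf^2}-c^{-1}\kappa\av{|\nabla f|^2}\le\theta.
\end{equation}
We show that $e^\theta\le\av{e^g}=1+\delta$. The theorem then follows from (\ref{E:rayleigh}) as $\delta\to0$.

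The eigenvalue $\theta$ is simple, with a smooth positive eigenfunction which vanishes on $\partial\Omega$. Write this eigenfunction as $e^{-c\psi}$. Then $\psi$ is invariant, tends to $+\infty$ at $\partial\Omega$, and satisfies
\begin{equation}\label{E:ground}
\LL\psi-\frac{|\nabla\psi|^2}{8A}\le\LL\psi-c\,\mathcal Q(\psi)=g-\theta.
\end{equation}
Define
\[
\hat\psi(x)=\min_{y\in\Omega}\big(\psi(y)+A|x-y|^2\big),\qquad\Phi=K+\hat\psi.
\]

We check the hypotheses of Lemma \ref{L:morse}. The function $\hat\psi$ is invariant, and $\hat\psi-A|x|^2$ is concave. If $s\ge1$ and $y$ is a minimizer for $sx$, then
\[
\hat\psi(sx)-\hat\psi(x)\ge A\big(|sx-y|^2-|x-y|^2\big)\ge-A(s-1)r^2/2.
\]
Also $K(sx)-K(x)\ge b^{-1}(s^2-1)|x|^2$, because $h\ge b^{-1}|x|^2$. This proves (\ref{E:radial}). For concavity it is enough that $\nabla^2K$ be bounded, with a bound that may depend on $n$. This will be evident for the potentials of Section 4. In general, the proof of Lemma \ref{L:morse} uses concavity only to bound $m^{-n}S_me^{-m\Phi}$ uniformly. For that bound it suffices, by (\ref{E:bergman}) with $L=1$, to have
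\[
K(x+\xi)\le K(x)+2\re\sigma_x(\xi)+C|\xi|^2\qquad(|\xi|\le1),
\]
with $\sigma_x$ holomorphic, $\sigma_x(0)=0$ and $C$ independent of $x$. This holds because $M$ is bounded and Lipschitz: by the $\partial\dbar$-lemma with interior H\"older estimates, on the ball of radius $2$ about $x$ the function $K$ is a pluriharmonic function plus one whose $C^2$ norm is bounded independently of $x$. Let $\rho$ be the function which the lemma provides.

Suppose $\Phi$ is differentiable at $x$, and let $y$ be a minimizer for $x$. Then
\[
x=T(y):=y+\frac{\nabla\psi(y)}{2A},\qquad\nabla T(y)=I+\frac{\nabla^2\psi(y)}{2A}\ge0.
\]
Put $\xi=x-y$. The function $q(z)=K(z)+\psi(z-\xi)+A|\xi|^2$ touches $\Phi$ from above at $x$. With all derivatives of $\psi$ evaluated at $y$,
\[
q''(x)=M(x)+\psi'',\qquad\tfrac12x\cdot\nabla q(x)=h(x)+\tfrac12y\cdot\nabla\psi+A|\xi|^2.
\]
The inequality $t\le e^{t-1}$, applied to eigenvalues, gives
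\[
\detp q''(x)\le\det M(y)\,e^{\tr(R(y)q''(x))-n},\qquad\det\nabla T(y)\le e^{\Delta\psi/(2A)}.
\]
By (\ref{E:second}) it follows that
\[
\pi^n\rho(x)\le\exp\Big(-V(x)+\tr(R(y)\psi'')-\tfrac12y\cdot\nabla\psi-(A-C_1)|\xi|^2\Big).
\]
Next, $-V(x)\le-V(y)-\nabla V(y)\cdot\xi+\frac b2|\xi|^2$, and $(A-C_1-\frac b2)|\xi|^2=|\nabla\psi|^2/(8A)$. Combining these facts with (\ref{E:ground}),
\[
\rho(T(y))\det\nabla T(y)\le\pi^{-n}\exp\Big(-V(y)+\LL\psi-\frac{|\nabla\psi|^2}{8A}\Big)\le\pi^{-n}e^{-V(y)+g(y)-\theta}.
\]
The points $y$ considered here form a Borel set. Its image under $T$ has full measure in $\C^n$, since $\Phi$ is differentiable almost everywhere. The area formula now gives $1\le\int\rho\,dx\le e^{-\theta}\av{e^g}$.
\end{proof}

\medskip
We end the section with the consequence of Theorem \ref{T:LSI} that we need. The \emph{Langevin diffusion} of $K$ is the solution of
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dZ_t,
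\]
where $Z$ is Brownian motion in $\R^{2n}$ and $X_0$ is independent of $Z$, with density $\pi^{-n}e^{-|x|^2}$. Write $W_2$ for the quadratic Wasserstein distance.

\begin{corollary}\label{C:mix}
Let $K$ be $b$-regular and let $\gamma_t$ be the law of $X_t$. Then $W_2(\gamma_t,P_K)\le Ce^{-t/C}\sqrt n$, where $C$ depends only on $b$.
\end{corollary}
\begin{proof}
Let $f_t^2=d\gamma_t/dP_K$, $\Ent_t=\av{f_t^2\log f_t^2}$ and $I_t=4\av{|\nabla f_t|^2}$. Since $\nabla^2V$ is bounded, we have the standard relations (\cite{OV}; \cite{AGS}, Chapter 11)
\[
\Ent_s-\Ent_t=\int_s^tI_u\,du,\qquad W_2(\gamma_s,\gamma_t)\le\int_s^t\sqrt{I_u}\,du.
\]
The function $f_t$ is smooth and invariant. Theorem \ref{T:LSI}, extended by radial cutoffs, gives $\Ent_t\le CI_t$. The argument which gave $h\ge a|x|^2$ also gives $h\le b|x|^2$. Hence $V\le b|x|^2+n\log b$ and $\Ent_0\le Cn$. So $\Ent_t\le Cne^{-t/C}$, and in particular $\gamma_t\to P_K$ weakly. By Cauchy--Schwarz, $W_2(\gamma_t,\gamma_{t+1})\le\Ent_t^{1/2}$. Sum this over $t,t+1,\dots$ and use the lower semicontinuity of $W_2$.
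\end{proof}

\section{Locality of the regularized potential}

We now show that $U^\tau$ is, up to a small error, an average over the vertices of a function of their neighborhoods. No randomness of the weights is involved.

\begin{theorem}\label{T:local}
Fix $k$, $d_0$, $w_0$, $\lambda\in\C$ and $\tau,\delta>0$. There are a radius $r$ and a bounded measurable function $F$ on isomorphism classes of weighted $r$-balls such that
\[
\Big|U^\tau(\lambda)-\frac1n\sum_{v=1}^nF(B_r(v))\Big|\le\delta
\]
for every weighted $k$-graph with degrees at most $d_0$ and weights of modulus at most $w_0$.
\end{theorem}
\begin{proof}
Constants may depend on the fixed parameters, but not on the hypergraph. It suffices to approximate $\Psi(K_{G,\tau})/n$.

We first pass to a regular potential. For a vertex $v$, let $z$ be the vector of those $x_u$ with $u\in B_1(v)$. It has at most $1+d_0D$ coordinates, and $|G_v|^2\le C_0|z|^{2D}$. Fix a smooth convex function $\chi$ with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For $L\ge2$ put
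\[
q_L(z)=\big(C_0(3L)^{2D}+1\big)\big(|z|^2-L^2\big)
\]
and
\[
p_v=\begin{cases}|G_v|^2+\chi\big(q_L-|G_v|^2\big)&:|z|\le3L\\ q_L&:|z|\ge2L.\end{cases}
\]
The two expressions agree on the overlap. The function $(s,t)\mapsto s+\chi(t-s)$ is convex and nondecreasing in each variable. Hence $p_v$ is smooth, invariant and plurisubharmonic. It equals $|G_v|^2$ for $|z|\le L/2$, and elsewhere differs from $|G_v|^2$ by at most $C|z|^{2D+2}$. So
\[
\big|p_v-|G_v|^2\big|\le C|z|^{2D+3}/L
\]
everywhere, with $C$ independent of $L$. Put $S=\sum_vp_v$ and $K_s=\tau|x|^2+sS$ for $0\le s\le1$. Both $K_1$ and $K_{G,\tau}$ have complex Hessian at least $\tau I$. By (\ref{E:concave}) and Lemma \ref{L:moments},
\[
|\Psi(K_1)-\Psi(K_{G,\tau})|\le Cn/L.
\]
Fix a large $L$, on which constants may now depend. By Lemma \ref{L:energy},
\begin{equation}\label{E:path}
\Psi(K_1)=n\log\tau+\int_0^1\av S_{K_s}\,ds.
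\end{equation}

We claim that $K_s$ is $b$-regular, with $b$ independent of $s$ and of the hypergraph. The derivatives of $p_v$ of orders two, three and four are uniformly bounded. So are the second derivatives of $\Theta p_v$, because $p_v-q_L$ is supported in $|z|\le2L$. Each $p_v$ involves boundedly many variables, and each variable occurs in boundedly many $p_v$. It follows that $M$, $\nabla^2S$ and $\nabla^2h$ are bounded in operator norm. It also follows that the derivatives $\dot M,\ddot M$ of $M$ in a real direction $\xi$ satisfy
\[
\|\dot M\|_{\rm HS}\le C|\xi|,\qquad\|\ddot M\|_{\rm trace}\le C|\xi|^2.
\]
Since $M\ge\tau I$, the second derivative $\tr(R\ddot M)-\tr(R\dot MR\dot M)$ of $\log\det M$ is $O(|\xi|^2)$. This proves the claim.

Next we approximate $P_{K_s}$ by a local construction. Let $0<\eta<1$. By Corollary \ref{C:mix} there is a time $T$, independent of $s$ and of the hypergraph, with $W_2(\gamma_T,P_{K_s})\le\eta\sqrt n$. For a real coordinate $i$,
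\[
\nabla_iV=\nabla_ih-\tr(R\,\nabla_iM).
\]
The matrix $\nabla_iM$ has boundedly many nonzero entries, all bounded and all indexed by vertices near $i$. Choose a polynomial $\sigma$ with $|\sigma(t)-1/t|\le\eta'$ on $[b^{-1},b]$. Let $\Lambda$ be the vector field obtained from $\nabla V$ by replacing $R$ with $\sigma(M)$. Then $|\Lambda-\nabla V|\le C\eta'\sqrt n$ everywhere. Each coordinate of $\Lambda$ grows at most linearly, and depends only on the variables and weights in a ball of bounded radius. Define
\[
Y^0_t=X_0+\sqrt2Z_t,\qquad Y^{m+1}_t=Y^0_t-\int_0^t\Lambda(Y^m_u)\,du.
\]
Since $\nabla V$ is $b$-Lipschitz, the errors $e_m(t)=(\E|Y^m_t-X_t|^2)^{1/2}$ satisfy
\[
e_{m+1}(t)\le C\eta't\sqrt n+b\int_0^te_m(u)\,du.
\]
As $\nabla V(0)=0$ by invariance, Gronwall's inequality gives $e_0\le C_T\sqrt n$ on $[0,T]$. Therefore
\[
e_m(T)\le C_T\big(\eta'+(bT)^m/m!\big)\sqrt n.
\]
Choose $\eta'$ and $m$ so that this is at most $\eta\sqrt n$, and put $Y=Y^m_T$. The law of $Y$ is then within $2\eta\sqrt n$ of $P_{K_s}$ in $W_2$. We have $|S(x)-S(y)|\le C(|x|+|y|)|x-y|$ and $\av{|x|^2}\le n/\tau$, so
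\[
\Big|\av S_{K_s}-\sum_v\E\,p_v(Y)\Big|\le C\eta n,
\]
where $C$ does not depend on $\eta$.

The coordinates of $X_0$ and $Z$ are independent and identically distributed over the vertices. By construction, $\E\,p_v(Y)$ is therefore a bounded measurable function of $s$ and the weighted ball $B_r(v)$, for some $r$ independent of the hypergraph. Substitute into (\ref{E:path}) and take $\eta$ small.
\end{proof}

\begin{corollary}\label{C:local}
Let $(\HH_j)$ be sparse and locally convergent, with independent weights from any fixed law of finite mean. For all $\lambda$ and $\tau>0$, the regularized logarithmic potentials $U_j^\tau(\lambda)$ converge in $L^1$ to a constant $u^\tau(\lambda)$.
\end{corollary}
\begin{proof}
Delete every edge which contains a vertex of degree above $d_0$, and set to zero every weight of modulus above $w_0$. By (\ref{E:lip}) and uniform integrability, this changes $U_j^\tau$ by arbitrarily little in $L^1$, uniformly in $j$, when $d_0$ and $w_0$ are large. Apply Theorem \ref{T:local} to what remains. The mean of $\frac1n\sum_vF(B_r(v))$ converges by local convergence. Its variance is $O(1/n)$, because each term is independent of all but boundedly many others. Let $\delta\to0$ and then $d_0,w_0\to\infty$.
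\end{proof}

\section{The limiting spectral measure}

It remains to let $\tau\to0$ uniformly in $n$. The following lemma plays the role of Wegner's estimate for random Schr\"odinger operators \cite{Weg}. Write $\E_\nu$ for expectation over independent weights with law $\nu$.

We use two elementary facts about a diffuse law. First, for all $z\in\C$ and $\varepsilon>0$,
\begin{equation}\label{E:holder}
\int\log^+\frac\varepsilon{|t-z|}\,d\nu(t)=\int_0^\varepsilon\nu\{t:|t-z|<r\}\,\frac{dr}r\le\frac{\beta\varepsilon^\alpha}\alpha.
\end{equation}
Second, let $q$ be a nonzero polynomial in $m$ weights, of degree at most $d$ in each. Factor it in one variable, apply (\ref{E:holder}) with $\varepsilon=1$, and repeat with the leading coefficient. This gives
\begin{equation}\label{E:mahler}
\E_\nu\log|q|\ge\log|q_0|-md\beta/\alpha
\end{equation}
for some nonzero coefficient $q_0$ of $q$. The same holds if the weights have different laws with the same $\alpha$ and $\beta$.

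\begin{lemma}\label{L:wegner}
Fix a diffuse law $\nu$, a number $\lambda\ne0$ and a bound $\bar d$ on the average degree $k|E|/n$. Then $\E_\nu[U^\tau(\lambda)-U(\lambda)]\to0$ as $\tau\to0$, uniformly over all such $k$-graphs.
\end{lemma}
\begin{proof}
As a polynomial in the weights, $\phi(\lambda)$ has constant term $\lambda^N\ne0$. By Theorem \ref{T:res} it has degree at most $kD^{n-1}$ in each weight. So it is almost surely nonzero, and (\ref{E:mahler}) shows that the expectations below are finite.

Let $\nu'$ be the convolution of $\nu$ with the uniform measure on the disc $|t|\le\varepsilon$. It is diffuse with the same $\alpha$ and $\beta$. We compare $\nu$ with $\nu'$. The average of $\log|y+t|$ over that disc is at most $\log\max(|y|,\varepsilon)$. Change the law of one weight at a time, factor $\phi(\lambda)$ in that weight, and use (\ref{E:holder}). This gives
\[
\E_{\nu'}U-\E_\nu U\le\frac{|E|\,kD^{n-1}}N\cdot\frac{\beta\varepsilon^\alpha}\alpha\le\frac{\bar d\beta\varepsilon^\alpha}\alpha.
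\]
On the other hand $\E_\nu U^\tau\le\E_{\nu'}U^\tau$, since $U^\tau$ is subharmonic in each weight. Hence
\begin{equation}\label{E:smooth}
\E_\nu[U^\tau-U]\le\E_{\nu'}[U^\tau-U]+\bar d\beta\varepsilon^\alpha/\alpha.
\end{equation}

The law $\nu'$ has density at most $1/(\pi\varepsilon^2)$. With averages taken for $K_{G,\tau}$, inequality (\ref{E:mass}) gives
\[
\E_{\nu'}\av{|x^e|^2}\le\frac1{\varepsilon^2\tau}.
\]
Multiplying (\ref{E:G}) by $x_v$ and summing moduli,
\[
|\lambda|\sum_v|x_v|^k\le\sum_v|x_v||G_v|+k\sum_e|w_e||x^e|.
\]
By Lemma \ref{L:moments}, $\av{|x_v||G_v|}\le\tau^{-1/2}$. Apply Cauchy--Schwarz to the last sum, and then Jensen's inequality. We obtain
\[
\frac1n\E_{\nu'}\av{|x|^2}\le\Big(\frac1n\sum_v\E_{\nu'}\av{|x_v|^k}\Big)^{2/k}\le C\tau^{-1/k},
\]
where $C$ depends only on $k,\nu,\varepsilon,\lambda$ and $\bar d$. By (\ref{E:gap}), $\E_{\nu'}[U^\tau-U]\le C\tau^{1-1/k}$. Insert this into (\ref{E:smooth}), let $\tau\to0$, and then let $\varepsilon\to0$.
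\end{proof}

\medskip
We can now prove the hypergraph version of Theorem \ref{T:graphs}.

\begin{theorem}\label{T:main}
Let $(\HH_j)$ be a sparse, locally convergent sequence of $k$-graphs, with independent edge weights from a diffuse law $\nu$. There is a probability measure $\mu$ on $\C$, depending only on $\nu$ and the local limit, such that
\[
\E\,\Big|\int f\,d\mu_{\HH_j,w}-\int f\,d\mu\Big|\longrightarrow0
\]
for every bounded continuous $f$. Moreover the proportion $\mu_{\HH_j,w}(\{0\})$ of zero eigenvalues, which is almost surely constant for each $j$, tends to $\mu(\{0\})$.
\end{theorem}
\begin{proof}
Write $\mu_j=\mu_{\HH_j,w}$, and take all the weights on one probability space. Fix $\lambda\ne0$. Since $U_j\le U_j^\tau$, Corollary \ref{C:local} and Lemma \ref{L:wegner} give
\[
\lim_{\tau\to0}\ \limsup_{j\to\infty}\ \E|U_j(\lambda)-u^\tau(\lambda)|=0.
\]
So $u^\tau(\lambda)$ has a finite limit $u(\lambda)$ as $\tau\to0$, and $U_j(\lambda)\to u(\lambda)$ in $L^1$.

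When $\lambda=0$ and $w=0$ we have $U^1=-Dc_k/2$. Jensen's formula, the inequality $U\le U^1$ and (\ref{E:lip}) therefore give
\begin{equation}\label{E:tight}
\int\log^+|z|\,d\mu_j=\frac1{2\pi}\int_0^{2\pi}U_j(e^{i\theta})\,d\theta\le C\Big(1+\frac1n\sum_e|w_e|\Big).
\end{equation}
The right side has bounded second moment. In particular the measures $\E\mu_j$ are tight.

For a disc $\Omega$, Minkowski's inequality gives $\|U_j\|_{L^2(\Omega)}\le C_\Omega(1+\int\log^+|z|\,d\mu_j)$. Thus $\E\int_\Omega U_j^2$ is bounded, and uniform integrability yields $\E\int_\Omega|U_j-u|\to0$. For smooth compactly supported $f$ it follows that
\[
\int f\,d\mu_j=\frac1{2\pi}\int U_j\,\Delta f\longrightarrow\frac1{2\pi}\int u\,\Delta f\qquad\text{in }L^1.
\]
By tightness, $\mu=\Delta u/(2\pi)$ is a probability measure and the convergence extends to bounded continuous $f$. Two sequences with the same local limit can be interleaved, so they have the same $\mu$.

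For the last assertion we use L\"uck's integrality argument \cite{Luc}. Let $q(w)$ be the lowest coefficient of $\phi$ in $\lambda$ which is not identically zero. It is almost surely nonzero, so $\mu_j(\{0\})$ is almost surely constant, and $|q(w)|$ is the modulus of the product of the nonzero eigenvalues. Since $q$ has integer coefficients, (\ref{E:mahler}) gives
\[
\E\int_{z\ne0}\log|z|\,d\mu_j\ge-\frac{k|E|}n\cdot\frac\beta\alpha\ge-C.
\]
With (\ref{E:tight}) this shows that $\E\mu_j\{0<|z|<\delta\}\le C/\log(1/\delta)$ for $0<\delta<1$, uniformly in $j$. Weak convergence of $\E\mu_j$ now implies $\mu_j(\{0\})\to\mu(\{0\})$.
\end{proof}

\begin{corollary}
Fix $k$ and a diffuse law for the weights.
\begin{enumerate}
\item For each $d\ge2$, the spectral measures of $d$-regular $k$-graphs with girth tending to infinity converge weakly in probability to one and the same measure. Uniformly random $d$-regular $k$-graphs have this limit too.
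\item For each $c>0$, the spectral measure of the random $k$-graph with edge probability $c/\binom{n-1}{k-1}$ converges weakly in probability to a deterministic measure.
\end{enumerate}
\end{corollary}
\begin{proof}
The local limits are the $d$-regular hypertree and a Poisson Galton--Watson hypertree, respectively; see \cite{DZ} and \cite{AP}. In the random models, the frequencies of balls and the average degree converge in probability to the corresponding quantities of the limit. Every subsequence thus has a further subsequence which is almost surely sparse and locally convergent. Apply Theorem \ref{T:main} conditionally on the hypergraphs.
\end{proof}

\medskip
Finally we return to unweighted hypergraphs. The next theorem selects a canonical measure among all those which have the moments of Theorem \ref{T:CC}. It is analogous to \'Sniady's random regularization of the Brown measure of an operator \cite{Sni}.

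\begin{theorem}\label{T:unweighted}
Let $(\HH_j)$ be a locally convergent sequence of $k$-graphs of bounded degree. There is a compactly supported probability measure $\mu_*$, depending only on the local limit, with the following properties.
\begin{enumerate}
\item Let the weights of $\HH_j$ be independent and uniform on the disc $|t-1|\le\varepsilon_j$. For some sequence $\varepsilon_j\to0$, the measures $\mu_{\HH_j,w}$ converge weakly in probability to $\mu_*$.
\item For every $d\ge1$, $\int z^d\,d\mu_*$ is the limit of the sums in Theorem \ref{T:CC}.
\item We have $\limsup_j\int|z|^2\,d\mu_{\HH_j}\le\int|z|^2\,d\mu_*$. The unperturbed measures $\mu_{\HH_j}$ converge to $\mu_*$ if and only if $\int|z|^2\,d\mu_{\HH_j}\to\int|z|^2\,d\mu_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
By considering a largest coordinate of an eigenvector, every eigenvalue has modulus at most $\max_v\sum_{e\ni v}|w_e|$. So all measures below are supported in one disc. For such measures, weak convergence is equivalent to convergence of logarithmic potentials in $L^1_{\rm loc}$.

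Let $u^\tau$ be the limit in Corollary \ref{C:local} when all weights equal $1$, and put $u=\inf_\tau u^\tau$. For $0<\varepsilon\le1$, let $\mu_\varepsilon$ be the limit in Theorem \ref{T:main} for weights uniform on $|t-1|\le\varepsilon$. Its logarithmic potential is $u_\varepsilon=\lim_j\E U_j$ almost everywhere. For $\lambda\ne0$ and all $\tau>0$,
\[
u(\lambda)\le u_\varepsilon(\lambda)\le u^\tau(\lambda)+C(\tau)\varepsilon.
\]
The first inequality follows from Lemma \ref{L:wegner} and the subharmonicity of $U^\tau$ in each weight. The second follows from $U\le U^\tau$ and (\ref{E:lip}). Hence $u_\varepsilon\to u$ almost everywhere. By compactness, $\mu_\varepsilon$ converges to a probability measure $\mu_*$ with logarithmic potential $u$. A diagonal choice of $\varepsilon_j$ proves the first assertion.

Let $\mu'$ be any weak limit point of the $\mu_{\HH_j}$, with logarithmic potential $u'$. Since $U\le U^\tau$, we have $u'\le u$ almost everywhere. Outside the disc, $u-u'$ is harmonic and nonnegative, and it tends to $0$ at infinity. By the minimum principle it vanishes there. Thus $\mu'$ and $\mu_*$ have the same moments $\int z^d$, which proves the second assertion. Since $u-u'$ has compact support,
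\[
\int|z|^2\,d\mu_*-\int|z|^2\,d\mu'=\frac2\pi\int_\C(u-u')\ge0,
\]
with equality only if $\mu'=\mu_*$. This proves the third.
\end{proof}

\end{document}
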